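\documentclass[twoside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{\Large\textbf{How many derivatives decide whether a\\ pseudo-Riemannian space is VSI?}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A metric is VSI$_k$ if all polynomial invariants of its curvature and the first $k$ covariant derivatives vanish, and VSI if this holds for every $k$. We prove that VSI$_k$ implies VSI once $k$ exceeds an explicit bound which depends only on the index $r$ of the metric, and not on its dimension. The bound is triply exponential. We then show that any such bound must be at least doubly exponential in $r$, even for Ricci-flat metrics. In 4D neutral signature we find the exact answer: VSI$_8$ implies VSI, and VSI$_7$ does not. We also give a 4D non-Walker metric which is VSI$_5$ but not VSI$_6$, answering a question of Hervik.
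\end{abstract}

\section{Introduction}

We consider smooth metrics of signature $(r,n-r)$, where $r\le n/2$ is called the \emph{index}. A metric is VSI$_k$ if every scalar polynomial invariant of $R,\nabla R,\dots,\nabla^kR$ vanishes identically. It is VSI if it is VSI$_k$ for all $k$. This definition involves infinitely many orders of differentiation, and our subject is how many of them have to be checked.

For Lorentzian metrics the answer is two \cite{PPCM,CMPP,Pel}. Hervik \cite{H} discovered that other signatures behave differently, by exhibiting a 4D neutral Walker metric which is VSI$_3$ but not VSI$_4$. His direct proof that 4D neutral VSI metrics are Kundt or Walker goes up to eighth derivatives, and he suspected that fewer would do. He knew of no metric which is VSI$_k$ but not VSI$_{k+1}$ with $k>3$, and asked whether non-Walker metrics of this kind exist. In any fixed signature some finite order suffices, by the Ritt--Raudenbush basis theorem \cite{Ritt}, but that argument gives no bound and no uniformity in the dimension. Cartan's equivalence method needs at most $n(n+1)/2$ derivatives, and bounds of that type have been used as a guide for polynomial invariants \cite{CMM}.

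We will see that the required order is bounded in terms of the index alone, and that it can far exceed Cartan's bound. In dimension 16, for instance, there is a Ricci-flat metric with polynomial coefficients which is VSI$_{176817}$ but not VSI. In 4D neutral signature the required order is exactly eight. It is attained by the Ricci-flat metric
\begin{equation}\label{intro}
ds^2=2v\,dU\big(dV+(vV-1)dU\big)-2(du+VdU)\big(dv+Vdu+(v^2+u)dU\big).
\end{equation}

Several of our tools are borrowed. Optimal boosts come from Kempf \cite{K} and Ramanan--Ramanathan \cite{RR}. Boost limits of metrics were used by Hervik, Haarr and Yamamoto \cite{HHY}. Reading connection coefficients off the leading components of $\nabla^jR$ is the method of \cite{PPCM,H}, formalised in the Lorentzian case by Aadne and Wylleman \cite{AW}.

We begin by collecting what we need about boosts. We then prove the general bound, construct the metrics of doubly exponential order, and finally treat the 4D neutral case.

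\subsection{Boosts and weights}

Let $E$ be a tangent space. A \emph{boost} is an element $\mu\in\mathfrak{so}(E)$ which is diagonal in some real null frame. Its eigenvalues are $\pm a_1,\dots,\pm a_r$ and $n-2r$ zeros, and we put $|\mu|^2=\sum a_i^2$. The eigenvalues of $\mu$ on tensors are called \emph{weights}. For a tensor with $j$ indices they are integer linear forms in the $a_i$ whose coefficients have absolute sum at most $j$. We write $\wt_\mu S$ for the largest weight of a non-zero component of $S$, and
\[ w_j(\mu)=\wt_\mu\nabla^jR .\]
Contraction with a vector of weight $a$ raises $\wt_\mu$ by at most $a$.

Let $F_a\subset E$ be the span of the vectors of weight at most $a$. The function $\wt_\mu$ depends only on this filtration, and we identify boosts with the same filtration. To speak of components we choose a representative.

The identified boosts form the vector Tits building of $O(E)$, and we use the following standard facts \cite{Cor}. The boosts diagonal in one null frame form a copy of $\mathbb R^r$. It is the union of $2^rr!$ closed cones, called \emph{chambers}, one for each complete flag of totally null coordinate subspaces. Any two chambers are diagonal in a common null frame. The quantities $\mu+\nu$, $\langle\mu,\nu\rangle$ and $d(\mu,\nu)=|\mu-\nu|$, computed in such a frame, do not depend on its choice, and $d$ is an $O(E)$-invariant metric. For a non-zero tensor $S$ with $j$ indices it follows that
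\begin{equation}\label{lip}
\wt_{\mu+\nu}S\le\wt_\mu S+\wt_\nu S,\qquad |\wt_\mu S-\wt_\nu S|\le j\,d(\mu,\nu).
\end{equation}

By the real Hilbert--Mumford criterion \cite{RS,H}, the invariants of order at most $k$ vanish at a point if and only if some boost has $w_j<0$ there for all $j\le k$. The following test is convenient in coordinates, cf.\ \cite{HHY}.

\begin{lem}\label{test}
Let $g=2\sum du_i\,dv_i+h$. Give $v_i,dv_i$ the weight $a_i$ and $u_i,du_i$ the weight $-a_i$. If every monomial of degree at most $k+2$ in the Taylor expansion of $h$ about a point has negative weight, then the invariants of order at most $k$ vanish at that point.
\end{lem}
\begin{proof}
Rescaling the coordinates about the point according to the weights preserves the invariants there. It makes the $(k+2)$-jet of $g$ converge to a flat one.
\end{proof}

\subsection{Optimal boosts}

Fix tensors $S_0,\dots,S_k$ and real \emph{levels} $c_0,\dots,c_k$. A boost is \emph{admissible} if $\wt_\mu S_j\le c_j$ for all $j$.

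\begin{lem}[cf.\ \cite{K,RR}]\label{opt}
If an admissible boost exists, there is a unique shortest one, $\mu$. Let $\bar S_j$ be the component of $S_j$ of $\mu$-weight $c_j$. If $\nu$ is admissible for $(S_j)$, or for $(\bar S_j)$, then
\[ |\nu|^2\ge|\mu|^2+d(\mu,\nu)^2 .\]
\end{lem}
\begin{proof}
Every boost has a representative which is symmetric for a fixed Cartan involution. Admissibility is a closed condition on these representatives, so a shortest $\mu$ exists.

Take representatives of $\mu$ and $\nu$ which are diagonal in one frame. Since $\wt_\mu(S_j-\bar S_j)<c_j$, the tensors $S_j$ and $\bar S_j$ have the same component of $\mu$-weight $c_j$ in this frame too. Under either hypothesis this component has $\nu$-weight at most $c_j$. Hence $\mu+t(\nu-\mu)$ is admissible for $(S_j)$ when $t>0$ is small, and so $\langle\mu,\nu-\mu\rangle\ge0$. This is the stated inequality, and it implies uniqueness.
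\end{proof}

We call $\mu$ \emph{optimal}, and we apply this to $S_j=\nabla^jR$. The optimal boost depends semialgebraically on the tensors. Its eigenvalues form the shortest point of one of finitely many polyhedra. Wherever it exists on an open set, it is therefore smooth with constant eigenvalues on a dense open subset. We shall shrink the open set without comment, so that the finitely many fields in use have these properties and our finitely many discrete choices are constant.

\subsection{Adapted boosts}

Write $a^+=\max(a,0)$.

\begin{defn}
A smooth field of boosts with constant eigenvalues is \emph{$\epsilon$-adapted} if $\nabla_X$ maps sections of $F_b$ into $F_{b+a^++\epsilon}$ for all $a,b$ and all $X\in F_a$.
\end{defn}
For eigenvalues $(1,0,\dots,0)$, being $0$-adapted is the Kundt condition.

\begin{lem}\label{growth}
\begin{enumerate}
\item[(a)] Let $\mu$ be $\epsilon$-adapted with $w_j\le c_j$ for $j\le k$, where $c_i+c_j\le c_k$ whenever $i+j=k-1$. Let $a\ge0$, and suppose that $\nabla^{k+1}R$ vanishes when all derivative slots lie in $F_{<-a}$. Then $w_{k+1}\le c_k+\epsilon+a$.
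\item[(b)] Let $\mu$ be $0$-adapted with $w_j\le c\le0$ for $j\le J$. Suppose that $\nabla^JR$ vanishes when all derivative slots lie in $F_{<0}$. Then so does $\nabla^jR$ for $j\ge J$, and $w_j\le c$ for all $j$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $X$ be a frame vector of weight $b\ge-a$. The derivation $\nabla_X$ raises weights by at most $b^++\epsilon$. So the non-zero components of $\nabla^{k+1}R$ with $X$ in the outermost slot have weight at most $c_k+b^++\epsilon-b\le c_k+\epsilon+a$. By the Ricci identity, permuting derivative slots changes $\nabla^{k+1}R$ by contractions of $\nabla^iR\otimes\nabla^jR$ with $i+j=k-1$, and these have weight at most $c_k$. A non-zero component of weight greater than $c_k+\epsilon+a$ would thus have every derivative slot in $F_{<-a}$.

(b) The bundle $F_{<0}$ is parallel along itself, which gives the first assertion. The second follows by induction from (a) with $a=\epsilon=0$.
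\end{proof}

\section{A bound in arbitrary signature}

\begin{thm}\label{upper}
There is an absolute constant $C$ with the following property. For every $r\ge2$ there is an integer $k(r)\le\exp\exp(r^{Cr})$ such that every smooth VSI$_{k(r)}$ metric of index at most $r$, in any dimension, is VSI.
\end{thm}

Taking a product with a flat space, we may assume that the index equals $r$. The proof finds an optimal boost which hardly moves when many more derivatives are taken into account, and shows that it is nearly adapted. Rounding its eigenvalues gives a boost which controls all derivatives. The limit of the metric along this boost has more symmetry, and this allows an induction.

The constants are as follows:
\begin{gather*}
D_0=r,\quad D_{i+1}=(50D_i)^{r+1},\quad \Lambda=2^{6r},\quad \epsilon=\frac1{\Lambda D_r},\quad \eta=\frac\epsilon{24},\quad M=2^{r+1}r!.
\end{gather*}
Let $N$ be the least positive integer with $2^N>(1+2NM/\eta)^r$, and put
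\[
B=NM,\quad L=\lceil5B/\epsilon\rceil,\quad T=\lceil144B^4/\epsilon^4\rceil,\quad \kappa=L^T,\quad k(r)=2\kappa^{2\cdot4^N}.
\]
Both $\log D_r$ and $N$ are at most $r^{O(r)}$, so $k(r)$ has the stated size.

\subsection{Stable optimal boosts are nearly adapted}

\begin{lem}\label{stable}
Let the levels satisfy $c_{j+1}\le c_j+\epsilon/4$, and let $K\ge4$. Let $\mu$ be the field of optimal boosts for the orders $j\le K$, and suppose that $|\mu|\le B$. If at each point some boost $\mu'$ is admissible for the orders $j\le LK$ and has $d(\mu,\mu')<\epsilon^2/(12B)$, then $\mu$ is $\epsilon$-adapted.
\end{lem}
\begin{proof}
Fix a point and a null frame in which $\mu$ and $\mu'$ are diagonal. Suppose that adaptedness fails for a frame vector $X$, of $\mu$-weight $a$ and $\mu'$-weight $a'$. Note that $a'<a+\epsilon/4$.

Trivialise the tangent bundle by parallel transport along the geodesic tangent to $X$. The filtration at time $t$ is the image of the initial one under some $u(t)$, where $u(0)=1$ and $\log u(t)$ has only positive $\mu$-weights. Let $\sum_{m\ge1}t^m\xi_m$ be the Taylor series of $\log u(t)$. The failure of adaptedness means that $\wt_\mu\xi_1>a^++\epsilon$. Put
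\[ s=\max_m\frac{\wt_\mu\xi_m}m,\qquad\text{so that}\qquad a^++\epsilon<s\le2B. \]
Let $\bar\xi_m$ be the component of $\xi_m$ of weight $ms$, and let $\bar u=\exp\sum\bar\xi_m\ne1$.

For $j\le K$, write $S_j=\nabla^jR$ along the geodesic as $u(t)S_j'(t)$, with $\wt_\mu S'_j(t)\le c_j$. The $t^m$ coefficient of $S_j$ is $\frac1{m!}\nabla^mS_j(X,\dots,X)$. Its component of $\mu$-weight $c_j+ms$ can only come from $S_j'(0)$ and the $\bar\xi$'s, so it equals the corresponding component of $\bar u\bar S_j$. These are all the components of $\bar u\bar S_j$. They vanish unless $ms\le2(K+4)B$, and in that case $j+m\le LK$. Admissibility of $\mu'$ therefore shows that the component of $\bar u\bar S_j$ of $\mu$-weight $c_j+ms$ has $\mu'$-weight at most $c_j+m(a'+\epsilon/4)$.

Put $\theta=(a'+\epsilon/4)^+/s$, so that $1-\theta>\epsilon/(2s)$, and let
\[ \nu=\frac{\mu'-\theta\mu}{1-\theta}. \]
The preceding estimate gives $\wt_\nu(\bar u\bar S_j)\le c_j$. In other words, $\bar u^{-1}\nu$ is admissible for $(\bar S_j)$. Also
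\begin{equation}\label{near}
\delta:=d(\nu,\mu)=\frac{d(\mu',\mu)}{1-\theta}<\frac{s^2}{6B}\le\frac s3 .
\end{equation}
The map $\bar u$ raises the weight of some frame vector by at least $s$. Hence $d(\bar u^{-1}\mu,\mu)\ge s$ by (\ref{lip}), and $d(\bar u^{-1}\nu,\mu)\ge s-\delta$. Lemma \ref{opt} now gives
\[ (|\mu|+\delta)^2\ge|\nu|^2\ge|\mu|^2+(s-\delta)^2 .\]
Thus $2\delta(|\mu|+s)\ge s^2$, so $\delta\ge s^2/(6B)$. This contradicts (\ref{near}).
\end{proof}

\subsection{Finding a stable optimal boost}

The optimal boosts for constant levels may become arbitrarily long as the order grows. We obtain a bounded sequence by letting the levels rise slowly.

\begin{prop}\label{find}
Let $g$ be VSI$_{k(r)}$ with $R\ne0$. On some open set there are $\delta>0$, integers $K\ge k\ge\kappa$, and an $\epsilon$-adapted field $\mu$ with $|\mu|\ge1/\Lambda$ which is optimal for the levels
\begin{equation}\label{levels}
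c_j=-\delta+\tfrac\epsilon4(j-k)^+,\qquad j\le K .
\end{equation}
\end{prop}
\begin{proof}
For $k\le k(r)$, let $\lambda_k$ be optimal for the levels $-1$ and the orders $j\le k$. Put $\rho_k=|\lambda_k|$. Since $R\neq0$ we have $\rho_k\ge1/4$. Cramer's rule, applied to a minimal face of the admissible polyhedron in one frame, gives $\rho_k\le r^2(k+4)^r$.

For an integer $x\ge\kappa$ with $2x^2\le k(r)$, it follows that $\rho_{2x^2}/\rho_x\le x^{6r}$. So one of the numbers $k=x,2x,4x,\ldots\le x^2$ satisfies
\begin{equation}\label{doubling}
\rho_{2k}\le\Lambda\rho_k .
\end{equation}
Choose $k_0\in[\kappa,\kappa^2]$ and $k_{i+1}\in[k_i^2,k_i^4]$, for $i<N$, all satisfying (\ref{doubling}). Then $2k_N\le k(r)$. Let $\mathcal C_i$ be the convex cone of boosts with $w_j\le0$ for $j\le2k_i$. It contains $\mathcal C_{i+1}$ and the unit boost $\nu_i=\lambda_{2k_i}/\rho_{2k_i}$.

We construct $\eta$-separated sets $Y_i\subset\mathcal C_i$ by descending induction, starting with $Y_N=\{0\}$. Each $Y_i$ is to lie in one chamber, to have at least $2^{N-i}$ elements, and to consist of boosts of norm at most $(N-i)M$. Given $Y_{i+1}$, take a frame diagonalising its chamber and $\nu_i$, and consider the boosts
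\[ y+t\nu_i\in\mathcal C_i,\qquad y\in Y_{i+1},\quad t=0,\dots,M-1 .\]
If they are $\eta$-separated, one of the $M/2$ chambers of the frame contains at least $2|Y_{i+1}|$ of them, and these form $Y_i$.

The construction cannot reach $Y_0$, since an $\eta$-separated subset of a ball of radius $B$ in $\mathbb R^r$ has at most $(1+2B/\eta)^r<2^N$ elements. Hence for some $i$ there is a boost $\hat\mu=y+t\nu_i$, with $y\in\mathcal C_{i+1}$, $t\ge1$ and $|\hat\mu|\le B$, lying within distance $\eta$ of $\mathcal C_{i+1}$.

Put $k=k_i$ and $\delta=1/\rho_{2k}\le4$, and define $c_j$ by (\ref{levels}). By (\ref{lip}) we have $w_j(\hat\mu)\le-\delta$ for $j\le2k$. For $2k<j\le2k_{i+1}$ we have $\eta j\ge4$, and so
\[ w_j(\hat\mu)\le\eta(j+4)\le3\eta j-4\le c_j .\]
Thus $\hat\mu$ is admissible up to the order $kL^T\le k_{i+1}$.

For $0\le t\le T$, let $\mu_t$ be optimal for the orders $j\le kL^t$. By (\ref{doubling}),
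\[ 1/\Lambda\le\delta\rho_k\le|\mu_0|\le\dots\le|\mu_T|\le B .\]
Lemma \ref{opt} shows that, for some $t<T$,
\[ d(\mu_t,\mu_{t+1})^2\le|\mu_{t+1}|^2-|\mu_t|^2<B^2/T\le\epsilon^4/(144B^2). \]
By Lemma \ref{stable}, $\mu_t$ is $\epsilon$-adapted.
\end{proof}

\subsection{A boost which controls all derivatives}

A \emph{Killing generator} at $p$ is a pair $(Z,\xi)\in E\oplus\mathfrak{so}(E)$ with $\nabla_ZS+\xi\cdot S=0$ at $p$ for every $S=\nabla^jR$. These pairs form a vector space $\mathcal H(g,p)$.

\begin{prop}\label{round}
Let $g$ be VSI$_{k(r)}$ with $R\ne0$. At some point there is a boost $\nu$ such that:
\begin{enumerate}
\item[(i)] $w_j(\nu)\le0$ for all $j$;
\item[(ii)] no Killing generator $(Z,\xi)$ has both $\wt_\nu Z<0$ and $\wt_\nu(\xi-\nu)<0$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $\mu$ from Proposition \ref{find}, and let $a_1\ge\dots\ge a_r\ge0$ be the eigenvalues of $\mu/|\mu|$. Since $a_1\ge1/D_0$, one of the $r$ intervals $[1/D_{i+1},1/D_i)$ with $0\le i<r$ contains no $a_l$. Put $D=D_i$ and $Q=50D$. Every $a_l$ is then either \emph{large}, $a_l\ge1/D$, or \emph{small}, $a_l<Q^{-r-1}$.

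By Dirichlet's approximation theorem there are integers $1\le q\le Q^r$ and $n_l$ with $|qa_l-n_l|\le1/Q$. If $a_l$ is small then $n_l=0$, and if it is large then $q/(2D)\le n_l\le2q$. Let $\chi$ be an integer linear form whose coefficients have absolute sum at most $21D$. Then
\begin{equation}\label{rule}
\chi(a)\le\epsilon/|\mu|\quad\Longrightarrow\quad\chi(n)\le0 .
\end{equation}
Indeed, $\epsilon/|\mu|\le Q^{-r-1}$, so the integer $\chi(n)$ is at most $1/Q+21/50<1$.

Let $\nu$ have the eigenvalues $\pm n_l$ in a frame diagonalising $\mu$. By (\ref{rule}), its filtration is a coarsening of that of $\mu$. The inequalities defining $\epsilon$-adaptedness involve at most three eigenvalues each, so (\ref{rule}) also shows that $\nu$ is $0$-adapted.

Put $J=16D+1\le k$. For $j\le J$ we have $w_j(\mu)<0$, and hence $w_j(\nu)\le0$ by (\ref{rule}). Let $\mathcal N$ be the span of the vectors of negative $\nu$-weight. A component of $\nabla^JR$ with all derivative slots in $\mathcal N$ has $\nu$-weight at least $Jq/(2D)-8q>0$, so it vanishes. Lemma \ref{growth}(b) gives (i). It also gives the same vanishing for all $j\geq J$.

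For (ii), put $a=|\mu|Q^{-r-1}\ge\epsilon$. In the filtration of $\mu$ we have $\mathcal N=F_{<-a}=F_{-|\mu|/D}$. For all $j\le K$,
\[ w_{j+1}(\mu)\le c_j+2a<c_j+|\mu|/D .\]
For $j<K$ this follows from admissibility, and for $j=K$ from Lemma \ref{growth}(a).

Suppose that $(Z,\xi)$ violates (ii), and write $S_j=\nabla^jR$. Since $Z\in\mathcal N$, we have $\wt_\mu\nabla_ZS_j<c_j$. By (\ref{rule}), $\wt_\mu(\xi-\nu)<0$. The component of $\mu$-weight $c_j$ of the equation $\nabla_ZS_j+\xi\cdot S_j=0$ therefore reads $\nu\cdot\bar S_j=0$. So $\mu-t\nu$ is admissible for small $t>0$. It is shorter than $\mu$ because $\langle\mu,\nu\rangle>0$, which is a contradiction.
\end{proof}

\subsection{Proof of the bound}

We first reduce to analytic metrics, by a standard argument from differential algebra.

\begin{lem}\label{analytic}
If a smooth metric is VSI$_k$ but not VSI, then so is some real analytic metric of the same signature.
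\end{lem}
\begin{proof}
Work in a chart on which some invariant $I$ has no zeros. For a non-empty open subset $U$, let $\mathfrak p(U)$ be the radical differential ideal of real differential polynomials in the $g_{ab}$ which vanish on $U$. Ascending chains of such ideals terminate, by the Ritt--Raudenbush theorem \cite{Ritt}. We may thus choose $U$ with $\mathfrak p=\mathfrak p(U)$ maximal among them. Then $\mathfrak p$ is prime: if $PP'$ vanishes on $U$ and $P$ does not, then $P'$ vanishes on the open set where $P\ne0$.

Take a characteristic set of $\mathfrak p$ for an orderly Riquier ranking, and a point of $U$ where its initials and separants are non-zero. Near the jet of $g$ at this point the equations can be solved for their leading derivatives. The result is a passive orthonomic system whose solutions annihilate $\mathfrak p$. Riquier's theorem says that such a system has an analytic solution for any convergent choice of the parametric derivatives \cite[Chs.~VIII--IX]{Ritt}. We obtain a real analytic solution sharing any prescribed finite jet with $g$. It has $I\neq0$, and it is VSI$_k$ because the numerators of the relevant invariants lie in $\mathfrak p$.
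\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
For an analytic metric on a connected manifold, $\dim\mathcal H(g,p)$ is independent of $p$ (Nomizu \cite{N}; the proof does not involve the signature). Suppose that the theorem fails in some signature. Among the connected analytic counterexamples, choose $g$ for which this dimension is greatest. Apply Proposition \ref{round} on an open set where some invariant $I$ is non-zero. This gives a point $p$ and a boost $\nu$.

The Taylor coefficients of $g$ in normal coordinates at $p$ are equivariant polynomials in the tensors $\nabla^jR(p)$. By (i) they have $\nu$-weight at most $0$. Acting by $e^{t\nu}$ and letting $t\to\infty$, we get a coefficientwise limit $g_0$. This is the weight zero part of the Taylor series, so it is an analytic metric near $p$. The invariants of order at most $k(r)$ vanish identically for every $t$, and hence they vanish identically for $g_0$. The value $I(p)$ does not change. So $g_0$ is again a counterexample. Its curvature tensors at $p$ are the weight zero parts of those of $g$.

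Grade $E\oplus\mathfrak{so}(E)$ by $\nu$. The highest weight components of the elements of $\mathcal H(g,p)$ span a space $\mathcal H'$ of the same dimension. Taking highest weight components in the defining equations shows that $\mathcal H'\subset\mathcal H(g_0,p)$. The pair $(0,\nu)$ lies in $\mathcal H(g_0,p)$, but by (ii) it does not lie in $\mathcal H'$. Thus $\dim\mathcal H(g_0,p)>\dim\mathcal H(g,p)$, contrary to the choice of $g$.
\end{proof}

\section{Walker metrics of doubly exponential order}

Define $n_0=4$ and $n_{i+1}=n_i(n_i+1)$. This is Sylvester's recursion, and it gives $4,20,420,176820,\dots$. We have $n_m\ge2^{2^{m+1}}$ and
\begin{equation}\label{sylv}
\frac1{n_i}=\frac1{n_i+1}+\frac1{n_{i+1}},\qquad \frac1{n_m}+\sum_{i<m}\frac1{n_i+1}=\frac14 .
\end{equation}
For $m\ge0$ consider the metric of signature $(2m+2,2m+2)$ given by
\begin{equation}\label{walker}
\begin{split}
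g&=2\,dZ\,dz+2\sum_{i\le m}dX_i\,dx_i+2\sum_{i<m}dY_i\,dy_i+h,\\
h&=z\,dX_0^2+2\sum_{i<m}x_i\,dX_{i+1}dY_i+\Big(x_m^{n_m}+\sum_{i<m}y_i^{n_i+1}\Big)dZ^2 .
\end{split}
\end{equation}
The case $m=0$ is the example of \cite{H}.

\begin{thm}\label{lower}
The metric (\ref{walker}) is VSI$_{n_m-3}$ but not VSI. It is Ricci-flat for $m\ge1$. Consequently, in every signature of index $r\ge2$, an order $k$ for which VSI$_k$ implies VSI must satisfy
\[ k\ge2^{2^{\lfloor r/2\rfloor}}-2 .\]
\end{thm}
\begin{proof}
Write $v_i$ for the lower case coordinates and $u_i$ for the upper case ones, and put $\partial_k=\partial/\partial v_k$. The non-zero Christoffel symbols are
\begin{equation}\label{chr}
\Gamma^{u_k}_{u_iu_j}=-\tfrac12\partial_kh_{ij},\qquad\Gamma^{v_j}_{u_iv_k}=\tfrac12\partial_kh_{ij},\qquad\Gamma^{v_k}_{u_iu_j}=\tfrac12h_{kl}\partial_lh_{ij}.
\end{equation}
The only possible Ricci components are
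\[ R_{u_iv_k}=\tfrac12\partial_k\partial_jh_{ij},\qquad R_{u_iu_j}=\tfrac12\partial_k(h_{kl}\partial_lh_{ij})-\tfrac12\partial_kh_{il}\,\partial_lh_{jk}.\]
For $m\ge1$ each of their terms vanishes, by inspection of $h$.

\emph{The invariants of low order vanish.} Give $z,x_i,y_i$ the weights
\begin{equation}\label{wts}
\frac12,\qquad\frac1{n_i}+(2i+1)\vartheta,\qquad\frac1{n_i+1}-\vartheta ,
\end{equation}
with $\vartheta>0$ small. By (\ref{sylv}), every monomial of $h$ other than $x_m^{n_m}dZ^2$ has negative weight, and so does $x_m^{n_m-1}dZ^2$. Expanding about another point only lowers exponents. Lemma \ref{test} shows that $g$ is VSI$_{n_m-3}$.

\emph{Some invariant is non-zero at the origin.} Suppose not. Choose $k$ above all the orders which occur below, and let $\mu$ be optimal at the origin for the levels $-1$ and the orders $j\le k$. For $\vartheta=0$ the weights (\ref{wts}) define a one-parameter group of isometries fixing the origin, whose eigenvalues there are pairwise distinct. By uniqueness this group preserves the filtration of $\mu$. So $\mu$ is diagonal in the coordinate frame. Let $dz,dx_i,dy_i$ have the $\mu$-weights $A,a_i,b_i$. We shall find non-zero curvature components whose weights cannot all be negative.

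The span $\mathcal N$ of the $\partial_k$ is parallel and null. For $\zeta\in\mathcal N$, (\ref{chr}) gives
\begin{equation}\label{pure}
\nabla^jR(\zeta,\dots,\zeta;\partial_Z,\zeta,\partial_Z,\zeta)=\pm\tfrac12\partial_\zeta^{\,j+2}h_{ZZ}.
\end{equation}
Taking $\zeta=\partial_{y_i}$ and $j=n_i-1$ yields the weights
\begin{equation}\label{w1}
(n_i+1)b_i-2A .
\end{equation}

Next consider the geodesic from the origin with initial velocity $c\,\partial_{X_0}+\sum c_i\partial_{Y_i}$. By (\ref{chr}) it stays in $\{v=0\}$, with $\dot X_0=c$, $\dot Y_i=c_i$ and $\dot X_i=0$ for $i\ge1$. Along it $\partial_Z$ is parallel. A parallel field $\zeta\in\mathcal N$ has $\zeta^z$ and $\zeta^{y_i}$ constant, and
\[ \dot\zeta^{x_0}=-\tfrac12c\,\zeta^z,\qquad\dot\zeta^{x_{i+1}}=-\tfrac12c_i\,\zeta^{x_i}.\]
If $\zeta(0)=\partial_{x_0}$, then $\zeta^{x_m}$ is a non-zero multiple of $t^m\prod c_i$. If $\zeta(0)=\partial_z$, it is a non-zero multiple of $t^{m+1}c\prod c_i$. In both cases (\ref{pure}), with $j=n_m-2$, is a non-zero multiple of $(\zeta^{x_m})^{n_m}$. Its $t$-derivatives at $t=0$ are values of higher covariant derivatives of $R$ at the origin. Reading off the coefficient of the monomial in $c$ and the $c_i$, we obtain non-zero components of weights
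\begin{equation}\label{w2}
n_m\Big(a_0-\sum b_i\Big)-2A,\qquad n_m\Big(A-a_0-\sum b_i\Big)-2A .
\end{equation}

Multiply the weights (\ref{w1}) by $1/(n_i+1)$ and the weights (\ref{w2}) by $1/(2n_m)$, and add them all. By (\ref{sylv}) the sum is $A/2-2A/4=0$. This is the required contradiction.

The last assertion follows by taking a product with a flat space.
\end{proof}

\section{4D neutral space: eight derivatives}

\begin{thm}\label{four}
In signature $(2,2)$ the following hold.
\begin{enumerate}
\item Every VSI$_8$ metric is VSI.
\item There is a Ricci-flat metric which is VSI$_7$ but not VSI$_8$.
\item There is a metric with no parallel null line or plane field which is VSI$_5$ but not VSI$_6$.
\end{enumerate}
\end{thm}

\subsection{Spinor weights}

Locally the tangent bundle is the tensor product of two real spinor bundles. Choose dyads $(o,\iota)$ and $(\tilde o,\tilde\iota)$. Give $o,\iota$ the weights $(\mp1,0)$ and $\tilde o,\tilde\iota$ the weights $(0,\mp1)$. A boost is specified by the lines of $o$ and $\tilde o$ together with numbers $\alpha,\beta\ge0$. It assigns $p\alpha+q\beta$ to the weight $(p,q)$.

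Let $\ell=o\tilde o$. Define one-forms $\Gamma$ and $\tilde\Gamma$ by
\[ \nabla_Xo\equiv\Gamma(X)\iota\pmod o,\qquad\nabla_X\tilde o\equiv\tilde\Gamma(X)\tilde\iota\pmod{\tilde o}.\]
Let $\xi:o\mapsto\iota$ and $\tilde\xi:\tilde o\mapsto\tilde\iota$ be the raising operators.

For a frame vector $X$, let $\varpi_X=(\pm1,\pm1)$ be minus its weight. If $X\in\ell^\perp$, the entries of $\varpi_X$ have non-negative sum. We say that a tensor field \emph{has} a weight if the corresponding component is non-zero. We shrink the open set so that each component in use vanishes either identically or nowhere. The \emph{leading} weight is the greatest one, ordered first by $p+q$ and then by $p$.

\begin{lem}\label{move}
Let $X$ be a frame vector with $\Gamma(X)\ne0$, and let $S$ have leading weight $(p,q)$. If $\xi^m$ is injective on that weight space, then $\nabla^mS$ has the weight $(p+2m,q)+m\varpi_X$. The same holds with the two spinor bundles exchanged.
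\end{lem}
\begin{proof}
In a parallel frame along the geodesic tangent to $X$ we have
\begin{equation}\label{along}
S(t)=e^{y(t)\xi+\tilde y(t)\tilde\xi}S'(t).
\end{equation}
Here $y(0)=\tilde y(0)=0$, $\dot y(0)=\Gamma(X)$, and no weight of $S'(t)$ exceeds $(p,q)$. The only contribution of weight $(p+2m,q)$ to the $t^m$ coefficient is $\Gamma(X)^m\xi^mS_{(p,q)}/m!$.
\end{proof}

\subsection{Eight derivatives suffice}

Let $g$ be VSI$_8$. It is enough to prove that every open set has an open subset on which $g$ is VSI. We may assume that $R\ne0$, and choose smooth dyads and constants $\alpha,\beta$ such that
\begin{equation}\label{neg}
p\alpha+q\beta<0\quad\text{for every weight $(p,q)$ of $\nabla^jR$, }j\le8 .
\end{equation}
This condition is open, so we may take $\alpha,\beta>0$ and $\alpha\ne\beta$. In particular no weight has $p,q\ge0$. The scalar curvature vanishes, so $R$ consists of the Weyl parts $W^+$ (untilded) and $W^-$ (tilded) and the Ricci part $\Phi$.

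\paragraph{I. One of the spinor lines is parallel.}
Say $\Gamma=0$. The null plane $\mathcal N$ spanned by $o\tilde o$ and $o\tilde\iota$ is parallel. By Walker's theorem \cite{W},
\[ g=2\,du\,dv+2\,dU\,dV+h,\qquad h=2A\,du^2+2C\,du\,dU+2B\,dU^2,\]
where $\mathcal N=\langle\partial_v,\partial_V\rangle$ and $(u,U)$ are any coordinates on the space of leaves. The curvature has $p\le0$. Its part $P$ with $p=0$ is a constant multiple of the Hessian of $h$ in $(v,V)$. If $P=0$, then $g$ is VSI by Lemma \ref{test}, with $v$ and $V$ of weight $1$.

Otherwise $P$ has a leading weight $(0,-m)$ with $0<m\le4$. Since $y=0$ in (\ref{along}), Lemma \ref{move} applies to $P$ by itself. If a frame vector $X\in\mathcal N$ had $\tilde\Gamma(X)\ne0$, we would obtain the weight $(0,m)+m(1,\pm1)$, contrary to (\ref{neg}). So the line of $\tilde o$ is parallel along the leaves, and $\iota\tilde o$ projects to a line field on the $(u,U)$-plane. Choose $(u,U)$ so that $\partial_u$ spans this line field. Then $\ell\propto\partial_V$, and the condition $q<0$ on $P$ reads
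\[ A_{,vv}=A_{,vV}=A_{,VV}=C_{,vV}=C_{,VV}=B_{,VV}=0 .\]

If $A_{,V}=0$, apply Lemma \ref{test} with $V$ of weight $1$ and $v$ of arbitrarily small positive weight. This shows that $g$ is VSI. If $A_{,V}\ne0$, we use the theorem on this family of Walker metrics in \cite[\S3.4.2]{H}. It states that such a metric is not VSI$_2$ unless $B_{,Vvv}=C_{,vvv}=0$, that it is then not VSI$_4$ unless $B_{,vvvv}=0$, and that it is VSI when all three vanish. So $g$ is VSI in this case too.

\paragraph{II. Neither spinor line is parallel.}
Now $\Gamma\ne0$ and $\tilde\Gamma\ne0$, and by symmetry we may take $\alpha>\beta$.

\emph{Step 1: every weight of $\nabla^jW^\pm$ ($j\le4$) and of $\nabla^j\Phi$ ($j\le3$) has $p+q<0$.}
Suppose that the leading weight of one of these tensors has $p+q\ge0$. By (\ref{neg}) we have $p<0$. Put $m=-p\le q$. Counting spinor indices gives $m\le j$ for $W^\pm$ and $m\le j+2$ for $\Phi$, so $j+m\le8$. The map $\xi^m$ is injective on weights with $p=-m$. Lemma \ref{move}, for any frame vector with $\Gamma(X)\ne0$, produces the weight $(m,q)+m\varpi_X$. Both of its entries are non-negative, contrary to (\ref{neg}).

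\emph{Step 2: $\Gamma$ and $\tilde\Gamma$ vanish on $\ell^\perp$.}
The conclusion of Step 1 is symmetric in the two spinor bundles. So suppose that $\tilde\Gamma(X)\ne0$ for a frame vector $X\in\ell^\perp$. If $W^-$ or $\Phi$ is non-zero, its leading weight has $p+q=-2m$ with $m\in\{1,2\}$, and $\tilde\xi^m$ is injective on that weight space. Lemma \ref{move} then gives a weight of $\nabla^mW^-$ or $\nabla^m\Phi$ with $p+q\ge0$, contrary to Step 1. Hence $R=W^+$. The same argument applied to $W^+$ shows that $\Gamma$ vanishes on $\ell^\perp$. Thus $\Gamma=\tau\,g(\ell,\cdot)$ with $\tau\ne0$.

For $X\in\ell^\perp$ we now have $g(\nabla_X\ell,X)=\tilde\Gamma(X)\,g(o\tilde\iota,X)$. This is a product of two non-zero linear forms on $\ell^\perp$, so we can choose $X$ to make it non-zero. Along the geodesic $\gamma$ tangent to $X$, the function $g(\ell,\dot\gamma)$ has a simple zero at $t=0$. Hence $y(t)$ in (\ref{along}) has a zero of order exactly two. Let $(-2m,0)$, with $m\in\{1,2\}$, be the leading weight of $W^+$. The component of $W^+(t)$ of weight $(0,0)$ then vanishes to order exactly $2m$. So $\nabla^{2m}W^+$ has a weight with $p+q\ge0$, again contrary to Step 1.

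\emph{Step 3.}
By Step 2 the vector $\ell$ is Kundt, which means that the boost $\alpha=\beta=\frac12$ is $0$-adapted. By Step 1 it has $w_j\le-1$ for $j\le2$. Every component of $\nabla^2R$ with both derivative slots along $\ell$ has weight at least $0$, so it vanishes. Lemma \ref{growth}(b) gives $w_j\le-1$ for all $j$, and $g$ is VSI. This proves part 1 of Theorem \ref{four}.

\subsection{Metrics of orders eight and six}

Let $f=f(U)$. On the region $v\ne0$ consider $g=2(\theta^1\theta^4-\theta^2\theta^3)$, where
\begin{align*}
\theta^1&=v\,dU,&\theta^3&=dv+V\,du+(fv^2+u)\,dU,\\
\theta^2&=du+V\,dU,&\theta^4&=dV+(fvV-1)\,dU .
\end{align*}
For $f=1$ this is the metric (\ref{intro}). It belongs to the known class of half-flat metrics of type N \cite{FP}. Put
\[
\Theta=\begin{pmatrix}\theta^4&\theta^3\\ \theta^2&\theta^1\end{pmatrix},\quad
\omega=\begin{pmatrix}fv\,dU&-f(\theta^3-V\,du)\\ dU&-fv\,dU\end{pmatrix},\quad
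\tilde\omega=\begin{pmatrix}0&-du\\ f\,du&0\end{pmatrix}.
\]
Then $g=2\det\Theta$, and direct substitution gives $d\Theta+\omega\wedge\Theta+\Theta\wedge\tilde\omega=0$. So $\omega$ and $\tilde\omega$ are the two spinor connections. The only non-zero entries of their curvatures are
\begin{align*}
\Omega_{12}&=(f'dv-f\,du)\wedge dU=v^{-1}\big(f'\theta^3-(f+f'V)\theta^2\big)\wedge\theta^1,\\
\tilde\Omega_{21}&=f'\,dU\wedge du=v^{-1}f'\,\theta^1\wedge\theta^2 .
\end{align*}
The forms $\theta^1,\dots,\theta^4$ have the weights $(-1,-1)$, $(-1,1)$, $(1,-1)$, $(1,1)$. In the corresponding dyads,
\begin{equation}\label{data}
W^+\propto(f+f'V)\,o^4,\quad\Phi\propto f'\,o^2\tilde o^2,\quad W^-=0,\quad\Gamma\propto dU,\quad\tilde\Gamma\propto du,
\end{equation}
with non-zero factors of proportionality. We consider the two cases $f=1$ and $f=U$.

\paragraph{The invariants of low order vanish.}
Take $(\alpha,\beta)=(2,1)$, so that the $\theta^i$ have weights $-3,-1,1,3$. All frame components of the $\nabla^jR$ are polynomials in $V$ with coefficients depending on $(u,U,v)$. Define the \emph{degree} of a term to be its weight plus twice its power of $V$.

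The forms $dU,du,dv,dV$ have degrees $-3,-1,1,3$. So differentiating a coefficient raises the degree by at most $1$. The entries $\omega_{21}$ and $\tilde\omega_{12}$ multiply operators of weights $4$ and $2$, and so they raise the degree by at most $1$. The remaining entries lower it. Hence $\nabla$ raises the degree by at most $1$.

The curvature has degree $-8$ for $f=1$ and degree $-6$ for $f=U$. The weight of a term never exceeds its degree. So the two metrics are VSI$_7$ and VSI$_5$ respectively.

\paragraph{An invariant of the next order does not vanish.}
Work where $W^+\ne0$. Suppose that (\ref{neg}) holds for some spinor fields $o'$ and $\tilde o'$, up to order $8$ if $f=1$ and up to order $6$ if $f=U$. Since $W^+\propto o^4$, we must have $o'\propto o$. If $\tilde o'$ were not proportional to $\tilde o$, then $\Gamma(\iota\tilde o')\ne0$, because $\Gamma\propto g(\ell,\cdot)$. Lemma \ref{move} would then give the weight $(0,4)$ in $\nabla^4W^+$, which is impossible. So $\tilde o'\propto\tilde o$.

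By (\ref{data}) we are in case II, and $\tilde\Gamma$ does not vanish on $\ell^\perp$. This contradicts Step 2. When $\Phi\ne0$, that contradiction needs Step 1 only for $\nabla^j\Phi$ with $j\le2$, and hence needs (\ref{neg}) only up to order $6$. So the first metric is not VSI$_8$ and the second is not VSI$_6$.

The first metric is Ricci-flat by (\ref{data}). For the second, $\Omega$ and $\tilde\Omega$ are non-zero and nilpotent, so a parallel spinor line would have to be that of $o$ or $\tilde o$. Neither is parallel. A parallel null line or plane field would determine a parallel spinor line, so none exists. This completes the proof of Theorem \ref{four}.

\section{Discussion}

We have obtained three results on the number of derivatives which decide the VSI property.
\begin{enumerate}
\item For smooth metrics of index $r\geq2$, in any dimension, $\exp\exp(r^{Cr})$ derivatives suffice.
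\item At least $2^{2^{\lfloor r/2\rfloor}}-2$ derivatives are needed, and for $r\ge4$ this is so even among Ricci-flat metrics.
\item In 4D neutral signature the number is exactly eight, and there are non-Walker metrics whose first non-zero invariant has order six.
\end{enumerate}

The lower bound also applies to the property of having constant invariants (CSI). Replace $x_m^{n_m}$ by $Zx_m^{n_m}$ in (\ref{walker}). The metric is still VSI$_{n_m-3}$. Taking the boost limit with the weights (\ref{wts}) at $\vartheta=0$ shows that its invariants on the $Z$-axis are those obtained by freezing the coefficient $Z$. They all vanish at $Z=0$, by Lemma \ref{test}, but not at $Z=1$, so the metric is not CSI. Thus no bound which is polynomial or singly exponential in the dimension can decide either property from polynomial invariants in all signatures.

We have not determined the exact growth in $r$, since the upper bound has one more exponential than the lower. The extra exponential arises in Proposition \ref{find}. There a doubly exponential precision is reached through $T$ successive multiplications of the order. We expect the true growth to be doubly exponential, but we have not proved this.

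\end{document}
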